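\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\Om{\Omega}
\def\var{\varepsilon}
\def\R{{\mathbb R}}
\def\pa{\partial}
\def\grad{\nabla}
\def\deb{\rightharpoonup}
\def\V{{\mathcal V}}
\def\A{{\mathcal A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\capa}{cap}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Brinkman's force without separation]{The Mean-Field Limit for Solid
Particles\\ without a Separation Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Brinkman's force from the Stokes or steady Navier-Stokes equations
in a bounded domain of $\R^3$ containing a cloud of balls with prescribed
velocities. The radii need not be comparable, no minimal distance is imposed,
and the viscosity is arbitrary. Apart from bounds on the energy and the
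convergence of the macroscopic densities, we only ask that the Newtonian
potential created at a typical ball by its close neighbors be small. This
condition is also necessary when the distances between balls are large compared
with their radii. The result contains those of Desvillettes, Golse and Ricci
and of Hillairet. For balls at rest, it applies to every stationary ergodic
configuration with finite mean radius per unit volume. In particular it removes,
in dimension $3$, the extra moment required by Giunti and H\"ofer. The proof
rests on an $L^2$ estimate for the pressure outside an arbitrary compact set,
with an absolute constant. The same estimate shows that the Stokes drag of any
compact set is comparable to its Newtonian capacity.
\end{abstract}

\maketitle

\section{Introduction}

A cloud of small solid particles exerts on a viscous fluid a friction which
remains of order one when the sum of the radii is of order one. Models for
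sprays and for dilute porous media represent it by Brinkman's force, which is
obtained by adding up the drag forces given by Stokes' law for isolated spheres.
This paper asks for which clouds that addition is legitimate. The positions and
velocities of the particles are given, and the flow is steady; for the coupling
with the particle dynamics, see \cite{HMSch}.

The corresponding question for the Laplace equation goes back to
\cite{MK,CM}. Papanicolaou and Varadhan \cite{PV} treated identical balls whose
Coulomb energy converges, and Giunti, H\"ofer and Vel\'azquez \cite{GHV} treated
random radii under the minimal moment condition. Clusters cause little trouble
in that setting. Capacity is subadditive, so that a family of balls with small
total radius can be removed by a cut-off function, whatever its geometry.

For a fluid, a cut-off destroys incompressibility, and the cost of restoring it
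depends a priori on the shape of the fluid domain. The known results therefore
control this shape. Allaire \cite{Al} considered periodic arrays. Desvillettes,
Golse and Ricci \cite{DGR} considered $N$ moving balls of radius $1/N$ at mutual
distances larger than $2N^{-1/3}$. Hillairet \cite{Hi} allowed distances much
larger than $1/N$, under a bound on the local concentration. G\'erard-Varet
\cite{GV} allowed gaps of the order of the radius, under a mean square condition
which he describes as slightly stronger than that of \cite{PV}. Random clouds of
identical balls are studied, with rates, in \cite{CH,HJ}. Other shapes and
boundary conditions are treated in \cite{HMS,HMSp}, again for separated particles.

The closest work on overlapping balls is that of Giunti and H\"ofer
\cite{GH1,GH2}. Their balls are at rest, with Poisson distributed centers (or
periodic or short-range correlated ones) and independent radii having a moment
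of order $1+\beta$ for some $\beta>0$. Only the first moment enters the limit
equation. The additional $\beta$ bounds the number of balls of similar size in a
cluster, and makes up for the lack of a subadditivity property for the Stokes drag.

The present paper departs from these works in two respects. First, our only
hypothesis on the relative positions is an averaged one, which tolerates any
behavior of a family of balls with vanishing total radius. It covers the case
$\beta=0$, with no independence or mixing assumption, and it cannot be weakened
in the dilute regime of \cite{Hi}. Second, we never examine the geometry of the
clusters. We prove instead that, for an arbitrary obstacle, the pressure is
controlled in $L^2$ on the set where the capacitary potential of the obstacle is
small. On the other hand, we obtain no rate of convergence, and we only consider
translating spheres.

Several ideas are borrowed. We use solenoidal test fields as in \cite{DGR}, a
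global corrector of the type introduced in \cite{GV}, and a splitting into good
and bad balls as in \cite{GHV,GH1}. The idea of bounding the pressure outside an
enlargement of the obstacle appears in \cite{GH2}, where a bound in $L^q$,
$q<3/2$, is proved for the random model above. Our pressure estimate uses
elongated cut-off functions, inspired by Bourgain and Brezis \cite{BB}, and
Lerner's stopping time argument for medians \cite{Le}.

\section{The model and the main results}

\subsection{The microscopic model}

Let $\Om\subset\R^3$ be a smooth, bounded, connected open set. For each $n\ge1$
we are given finitely many closed balls $B_k$, with centers $x_k\in\Om$, radii
$r_k>0$ and velocities $v_k\in\R^3$. The dependence of these data on $n$ is left
implicit. The balls may meet each other and $\pa\Om$. We write
$K_n=\bigcup_kB_k$, and $tB_k$ is the ball with center $x_k$ and radius $tr_k$.
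The Stokes problem is
\begin{equation}\label{stokes}
\begin{aligned}
-\Delta u_n+\grad p_n&=g,&\dv u_n&=0\quad\hbox{in }\Om\setminus K_n,\\
u_n|_{B_k\cap\Om}&=v_k,&u_n|_{\pa\Om}&=0,
\end{aligned}
\end{equation}
with $g\in H^{-1}(\Om)^3$. Let $\V$ be the space of solenoidal fields in
$H^1_0(\Om)^3$, extended by $0$ to $\R^3$. Smooth solenoidal fields with compact
support in $\Om$ are dense in $\V$. Set
\begin{align*}
\V_n&=\{W\in\V:\ W=0\hbox{ a.e. on }K_n\},\\
\A_n&=\{A\in\V:\ A=v_k\hbox{ a.e. on }B_k\cap\Om\hbox{ for all }k\}.
\end{align*}
A solution of (\ref{stokes}) is a field $u_n\in\A_n$ such that
$\int\grad u_n:\grad W=\langle g,W\rangle$ for all $W\in\V_n$. There is exactly
one if $\A_n\ne\emptyset$. For the Navier-Stokes problem with viscosity $\nu$,
this identity is replaced with
\begin{equation}\label{ns}
\nu\int\grad u_n:\grad W-\int u_n\otimes u_n:\grad W=\langle g,W\rangle,
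\qquad W\in\V_n .
\end{equation}

\subsection{The mean-field limit}

Since the drag of a sphere is proportional to its radius, the relevant density
and current are
$$
\rho_n=\sum_kr_k\delta_{x_k},\qquad j_n=\sum_kr_kv_k\delta_{x_k}.
$$
The influence on $B_k$ of its neighbors within distance $s$ is measured by
$$
P_k(s)=\sum_{l\ne k,\ |x_l-x_k|<s}\frac{r_l}{d_{kl}},\qquad
d_{kl}=|x_k-x_l|+r_k+r_l .
$$
We make three assumptions.

\smallskip\noindent
(H1) One has $\sup_n\sum_kr_k|v_k|^2<\infty$, while $\rho_n\deb\rho$ and
$j_n\deb j$ as measures on $\bar\Om$, with $\rho(\pa\Om)=0$ and
$$
\omega(s):=\sup_{x\in\R^3}\int_{|x-y|\le s}\frac{\rho(dy)}{|x-y|}\to0
\quad\hbox{as }s\to0 .
$$

\noindent
(H2) $\displaystyle\lim_{s\to0}\ \limsup_{n\to\infty}\ \sum_kr_k\min(1,P_k(s))=0$.

\smallskip\noindent
(H3) There is a sequence $A_n\in\A_n$ which is bounded in $H^1_0(\Om)^3$.

\smallskip
The condition on $\rho$ in (H1) allows any density in $L^q$ with $q>3/2$, as
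well as bounded densities on smooth compact surfaces in $\Om$. It excludes atoms,
so that $\max_kr_k\to0$.

Assumption (H3) is obviously necessary for $u_n$ to be bounded in $H^1$. It
restricts the relative velocities of balls that nearly touch. It holds if all
the $v_k$ vanish. It also follows from (H1) if the balls $(1+\sigma_0)B_k$ are
disjoint and contained in $\Om$ for some fixed $\sigma_0>0$: take
$A_n=\frac12\sum_k\curl(\varphi_k\,v_k\times(x-x_k))$, with $\varphi_k$ a
standard cut-off between $B_k$ and $(1+\sigma_0)B_k$.

\begin{thm}\label{T1}
Assume {\rm(H1)--(H3)}. For each $g\in H^{-1}(\Om)^3$, the solution $u_n$ of
(\ref{stokes}) converges weakly in $H^1_0(\Om)^3$, and strongly in $L^q(\Om)^3$
for $q<6$, to the unique weak solution $U\in\V$ of
\begin{equation}\label{brink}
-\Delta U+\grad\Pi=g+6\pi(j-\rho U).
\end{equation}
\end{thm}

The nonlinear problem needs no lower bound on the viscosity.

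\begin{thm}\label{T2}
Assume {\rm(H1)--(H3)}, and let $\nu>0$ and $g\in H^{-1}(\Om)^3$. For $n$ large,
(\ref{ns}) has a solution $u_n\in\A_n$. Every sequence of such solutions is
bounded in $H^1_0(\Om)^3$, and each of its weak limit points $U\in\V$ solves
\begin{equation}\label{brinkns}
U\cdot\grad U-\nu\Delta U+\grad\Pi=g+6\pi\nu(j-\rho U).
\end{equation}
The whole sequence converges whenever (\ref{brinkns}) has only one solution.
\end{thm}

Let us compare (H2) with earlier hypotheses, for $N$ balls of radius of order
$1/N$. In \cite{DGR}, at most $CNt^3$ other centers lie within distance $t$ of
$x_k$. Summing over dyadic shells gives $P_k(s)\le Cs^2$. In \cite{Hi}, the
minimal distance $d$ (between centers and to $\pa\Om$) satisfies $Nd\to\infty$,
and each ball of radius $\lambda$ contains at most $CN\lambda^3$ centers, where
$\lambda^3\le Cd$. Since the $m$-th nearest center is at distance at least
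$cdm^{1/3}$,
$$
P_k(s)\le Cs^2+\frac{C(N\lambda^3)^{2/3}}{Nd}\le Cs^2+C(Nd)^{-1/3}.
$$
Hence (H1)--(H3) hold in both cases. Finally, (H2) follows from (H1) and the
condition used in \cite{PV} for the Laplace operator,
$$
\sum_{k\ne l}\frac{r_kr_l}{|x_k-x_l|}\to\iint\frac{\rho(dx)\rho(dy)}{|x-y|}.
$$
Indeed, the same convergence then holds for the kernel
$(|x-y|^{-1}-(2s)^{-1})_+$, which differs from $|x-y|^{-1}$ by a continuous
function. Thus $\limsup_n\sum_kr_kP_k(s)\le C\omega(2s)$.

For dilute clouds, Theorem \ref{T1} has a converse.

\begin{thm}\label{T3}
Assume {\rm(H1)}, $\A_n\ne\emptyset$ and
\begin{equation}\label{dilute}
\Lambda_n:=\min_{k\ne l}\frac{|x_k-x_l|}{r_k+r_l}\to\infty .
\end{equation}
Then the conclusion of Theorem \ref{T1} holds for all $g$ if and only if
{\rm(H2)} and {\rm(H3)} hold.
\end{thm}

We do not know whether (H2) remains necessary without (\ref{dilute}). For
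stationary clouds it is automatic.

\begin{cor}\label{C1}
Let $\{(z,\varrho_z)\}$ be a stationary ergodic marked point process on $\R^3$,
with a locally finite set of distinct points $z$ and marks $\varrho_z>0$. Assume
that
$$
\bar\rho:={\mathbb E}\sum_{z\in[0,1)^3}\varrho_z<\infty .
$$
Place at each point $\var z\in\Om$ a ball at rest with radius $\var^3\varrho_z$.
Almost surely, the conclusions of Theorems \ref{T1} and \ref{T2} hold along every
sequence $\var\to0$, with $\rho=\bar\rho\,{\bf 1}_\Om\,dx$ and $j=0$.
\end{cor}

The moment condition here only says that Brinkman's coefficient is finite.

\subsection{Pressure, drag and capacity}

For a finite positive measure $\mu$ with mass $\|\mu\|$, we set
$\Gamma\mu(x)=\int|x-y|^{-1}\mu(dy)$. Theorems \ref{T1} and \ref{T2} come from
the following estimate, in which nothing is assumed about the shape of $K$.

\begin{thm}\label{T4}
There are absolute constants $c_0\in(0,1)$ and $C$ with the following property.
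Let $K\subset\R^3$ be compact and let $\Gamma\mu\ge1$ on $K$. Let $Q_0$ be an
open cube, and let $p\in L^2(Q_0)$ and $F\in L^2(Q_0)^{3\times3}$ satisfy
\begin{equation}\label{pF}
\int p\,\dv\varphi=\int F:\grad\varphi\quad\hbox{for all }
\varphi\in H^1_0(Q_0\setminus K)^3 .
\end{equation}
Then there is $m\in\R$ such that
$$
\int_{Q_0\cap\{\Gamma\mu<c_0\}}|p-m|^2\le C\int_{Q_0}|F|^2 .
$$
\end{thm}

Let $\capa(K)$ be the infimum of $\int|\grad\zeta|^2$ over compactly supported
$\zeta\in H^1(\R^3)$ equal to $1$ near $K$. For a unit vector $e$, the drag
${\mathcal R}(K,e)$ is the infimum of $\int|\grad v|^2$ over compactly supported
solenoidal $v\in H^1(\R^3)^3$ equal to $e$ near $K$.

\begin{cor}\label{C2}
There is an absolute constant $C$ such that, for every compact set $K\subset\R^3$,
$$
\capa(K)\le{\mathcal R}(K,e)\le C\capa(K).
$$
In particular ${\mathcal R}(\bigcup_iK^i,e)\le C\sum_i{\mathcal R}(K^i,e)$ for
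every finite family of compact sets $K^i$.
\end{cor}

Lower bounds of this kind are known, see \cite{Br}, and an approximate
proportionality between friction and capacity was proposed on physical grounds
in \cite{HD}. The upper bound for arbitrary compact sets appears to be new.

\section{Method of proof}

We shall use the following classical properties of Newtonian potentials
\cite{La,Ma}: for $t>0$ and $z\in H^1(\R^3)$,
\begin{gather}
\int|\grad\min(\Gamma\mu,t)|^2\le4\pi t\|\mu\|,\qquad
|\{\Gamma\mu\ge t\}|\le C(\|\mu\|/t)^3,\label{pot}\\
\int z^2\,d\mu\le C\,(\sup\Gamma\mu)\int|\grad z|^2,\label{trace}
\end{gather}
where $z$ is taken quasi-continuous. By (H1), $\Gamma\rho$ is bounded, and the
Cauchy-Schwarz inequality gives $|\int\varphi\cdot dj|\le C\|\varphi\|_{L^2(\rho)}$
for continuous $\varphi$. Hence $j\in H^{-1}(\Om)^3$, and (\ref{brink}) has a
unique solution by (\ref{trace}) and the Lax-Milgram lemma.

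\subsection{The test fields}

The limit is identified by means of the following proposition, which is proved
in section \ref{limit}.

\begin{prop}\label{P1}
Assume {\rm(H1)} and {\rm(H2)}. Let $w\in C_c^\infty(\Om)^3$ be solenoidal and
let $0<\sigma<\frac12$. There are $W_n\in\V_n$ with $W_n\deb w$ in $\V$ and the
following property. If $u_n\in\A_n$ and $u_n\deb U$ in $\V$ along a subsequence,
then along that subsequence
$$
\limsup_n\Big|\int\grad u_n:\grad W_n-\int\grad U:\grad w
-6\pi\int w\cdot(U\,d\rho-dj)\Big|\le C\sqrt\sigma,
$$
with $C$ independent of $\sigma$.
\end{prop}

\subsection{Weak compactness of $u_n$}\label{bounds}

In the Stokes case, testing with $u_n-A_n$ gives
$\|\grad(u_n-A_n)\|_2\le C\|g\|_{H^{-1}}+\|\grad A_n\|_2$. Thus $u_n$ is bounded
in $\V$.

In the Navier-Stokes case we first make the lifting small in $L^4$. From any
subsequence, extract another along which $A_n\deb A$. Given $\eta>0$, choose $w$
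as in Proposition \ref{P1} with $\|A-w\|_4<\eta$, and take $\sigma=\frac14$. The
fields $A_n'=A_n-W_n\in\A_n$ are bounded in $\V$, and $\|A_n'\|_4\le\eta$ for $n$
large by Rellich's theorem. If $y\in\V_n$ and $u=A_n'+y$, then
$\int((u\cdot\grad)y)\cdot y=0$, so that
$$
\Big|\int u\otimes u:\grad y\Big|=\Big|\int((u\cdot\grad)y)\cdot A_n'\Big|
\le C_\Om\eta\|\grad y\|_2^2+\eta^2\|\grad y\|_2 .
$$
With $\eta=\nu/(2C_\Om)$ we obtain
$$
\nu\int\grad u:\grad y-\int u\otimes u:\grad y-\langle g,y\rangle
\ge\tfrac\nu2\|\grad y\|_2^2-C\|\grad y\|_2 .
$$
This inequality bounds all solutions uniformly in $n$, and it yields their
existence by the usual Galerkin argument \cite[Ch. IX]{Ga}. Since the initial
subsequence was arbitrary, both statements hold for all large $n$.

\subsection{Lifting a divergence}

Theorem \ref{T4} will be used in its dual form.

\begin{prop}\label{P2}
Let $\Om'$ be a connected union of finitely many open cubes. There are
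$\var_0,C>0$, depending only on $\Om'$, with the following property. Let
$\Gamma\mu\ge1$ on a compact set $K$, and suppose that $E=\{\Gamma\mu\ge c_0\}$
satisfies $|E|\le\var_0$. If $f\in L^2(\Om')$ has mean zero and vanishes on $E$,
there is $z\in H^1_0(\Om'\setminus K)^3$ with
$$
\dv z=f\hbox{ in }\Om',\qquad\|\grad z\|_2\le C\|f\|_2 .
$$
If $\Om'$ is a cube, then $C$ is absolute and no condition on $|E|$ is needed.
\end{prop}

\begin{proof}
Let $H=H^1_0(\Om'\setminus K)^3$. For $p\in L^2(\Om')$, define $Tp\in H$ by
$\int\grad Tp:\grad\varphi=\int p\dv\varphi$ for all $\varphi\in H$. Apply Theorem
\ref{T4} in each cube, with $F=\grad Tp$. Choose $\var_0$ so that any two
intersecting cubes overlap in a set of measure at least $2\var_0$. Their constants
$m$ then differ by at most $C\|\grad Tp\|_2$. By connectedness,
$\|p-m\|_{L^2(\Om'\setminus E)}\le C\|\grad Tp\|_2$ for a single $m$, and therefore
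$$
\Big|\int fp\Big|\le C\|f\|_2\|\grad Tp\|_2 .
$$
The Hahn-Banach and Riesz theorems give $z\in H$ with
$\|\grad z\|_2\le C\|f\|_2$ and $\int fp=\int\grad z:\grad Tp=\int p\dv z$ for
all $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
For the lower bound, take $\zeta=v\cdot e$. For the upper bound, let $K'$ be a
smooth compact neighborhood of $K$, and let $\mu$ be its equilibrium measure:
$\Gamma\mu=1$ on $K'$ and $4\pi\|\mu\|=\capa(K')$. The function
$\zeta=\min(1,(2\Gamma\mu/c_0-1)_+)$ has compact support and equals $1$ on
$E\supset K'$. By (\ref{pot}), $\|\grad\zeta\|_2^2\le C\capa(K')$. Apply
Proposition \ref{P2} to $K'$ and $f=e\cdot\grad\zeta$ in a large cube. The field
$\zeta e-z$ shows that ${\mathcal R}(K,e)\le C\capa(K')$, and we let $K'$ decrease
to $K$. The last assertion follows from the subadditivity of capacity.
\end{proof}

\section{The pressure estimate}

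This section proves Theorem \ref{T4}. We construct a set $G$ avoiding $K$ and a
weight $h$ on $G$ for which
\begin{equation}\label{goal}
\int_Gh\,|p-m|^2\le CL^2\int_{Q_0}|F|^2+\frac CL\int_Gh\,|p-m|^2
\end{equation}
for every integer $L\ge1$. The factor $1/L$ comes from cut-off functions stretched
by a factor $L$ in one direction. The set $G$ and the weight $h$ are designed so
that the same integral appears on both sides.

The construction involves a small number $\delta\le\frac12$ and a large integer
$M\ge5$, both absolute, which are fixed in Lemma \ref{L1}. In this section $C_*$
denotes constants independent of $\delta$ and $M$, while $C$ may depend on them.
Neither depends on $L$. We take
$$
c_0=\frac{\delta}{40M^2},
$$
and we may assume that $\Gamma\mu(x_0)<c_0$ for some $x_0\in Q_0$.

\subsection{A tree of cubes}

Divide $Q_0$ into $M^3$ equal cubes, its children, and repeat indefinitely. Cubes
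are taken half-open in these partitions. We write $\ell(Q)$ for the side of $Q$,
and $3Q$ for the concentric cube with side $3\ell(Q)$. Set
$$
\kappa(Q)=4M\,\frac{\mu(3Q)}{\ell(Q)},\qquad
h(Q)=1-\sum_{Q\subsetneq P\subset Q_0}\kappa(P).
$$
Let $x\in R$. If $y\in3R$ then $|x-y|\le2\sqrt3\,\ell(R)$, and if $y\notin3R$ then
$|x-y|\ge\ell(R)$. Summing geometric series, we find for $x\in Q$
\begin{equation}\label{wiener}
4\,\Gamma(\mu|_{3Q})(x)\le\sum_{x\in R\subset Q}\kappa(R)
\le20M\,\Gamma(\mu|_{3Q})(x).
\end{equation}
For $x\in Q_0$ and $y\notin3Q_0$ one has $|x_0-y|\le3|x-y|$. Hence the part of
$\mu$ outside $3Q_0$ has potential at most $3c_0\le\frac14$ in $Q_0$. It follows
that, for $x\in Q_0$,
\begin{equation}\label{two}
\begin{aligned}
\Gamma\mu(x)>\tfrac12\ &\Longrightarrow\ \textstyle\sum_{Q\ni x}\kappa(Q)>1,\\
\Gamma\mu(x)<c_0\ &\Longrightarrow\ \textstyle\sum_{Q\ni x}\kappa(Q)<\delta/(2M).
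\end{aligned}
\end{equation}

Call $Q$ \emph{light} if $\kappa(Q)\le\delta h(Q)$, and \emph{heavy} otherwise.
By (\ref{two}), $Q_0$ is light. Let $Q$ be light with $h(Q)>0$, and let $k(Q)$ be
the number of its heavy children. All its children $R$ have the same value
$h(R)\ge h(Q)/2$, and $\sum_R\kappa(R)\le27M\kappa(Q)$. Therefore
$$
k(Q)\le54M .
$$
Group the light children into connected components, two cubes being adjacent if
they share a face. By the relative isoperimetric inequality in a cube, a component
with at most $M^3/2$ elements has at most $C_*a^{3/2}$ elements, where $a$ is the
number of faces that it shares with heavy children. These numbers $a$ add up to
at most $6k(Q)$. So, for $M$ large, exactly one component has more than $M^3/2$
elements, and the number of children outside it is at most
\begin{equation}\label{dead}
C_*k(Q)^{3/2}\le C_*M^{1/2}k(Q).
\end{equation}

We declare $Q_0$ \emph{alive}. If $Q$ is alive, its children in the large
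component are alive, and its other children are \emph{dead}. Alive cubes are light
and satisfy $h(Q)>0$. Let $G$ be the set of points all of whose cubes are alive,
and put
$$
h(x)=1-\sum_{Q\ni x}\kappa(Q)\in[0,1],\qquad x\in G .
$$
We claim that
\begin{equation}\label{G}
G\cap\{\Gamma\mu>\tfrac12\}=\emptyset,\qquad
Q_0\cap\{\Gamma\mu<c_0\}\subset\{x\in G:\ h(x)\ge\tfrac12\}.
\end{equation}
The first statement follows from (\ref{two}). If $\Gamma\mu(x)<c_0$, all cubes
containing $x$ have $h\ge\frac12$. If one of them were dead, its parent $Q$ would
have a heavy child $R$ with $h(R)\ge\frac12$. Then
$\kappa(Q)\ge\kappa(R)/M>\delta/(2M)$, which contradicts (\ref{two}). This proves
the second statement.

For an alive cube $Q$, define
$$
\gamma(Q)=\frac{\kappa(Q)}{h(Q)}\le\delta,\qquad
G_Q=\{x\in Q\cap G:\ h(x)\ge h(Q)/2\}.
$$

\subsection{Elongated cut-off functions}

Let $\var_*=1/400$.

\begin{lem}\label{L1}
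One can choose $\delta$ and $M$ so that the following holds. For each alive cube
$Q$, each $L\ge1$ and each $i\in\{1,2,3\}$, there is $\zeta\in H^1_{loc}(\R^3)$
with $0\le\zeta\le1$ and $\zeta=1$ a.e. on $Q\setminus G_Q$, such that
$$
|\{\zeta>0\}\cap3Q|\le\var_*|Q|,\qquad
\int\big(L^2|\pa_i\zeta|^2+|\grad\zeta|^2\big)\le CL\,\gamma(Q)\,\ell(Q).
$$
\end{lem}

\begin{proof}
By scaling and symmetry, let $\ell(Q)=1$ and $i=1$, and write $x=(x_1,x')$. The
measure $\hat\mu=4M\mu|_{3Q}/h(Q)$ has mass $\gamma=\gamma(Q)$. Let $\mathcal D$
be the family of dead cubes $R\subset Q$ with $h(R)\ge h(Q)/2$. If
$x\in Q\setminus G_Q$, then either $\sum_{x\in R\subset Q}\kappa(R)>h(Q)/2$, or $x$
lies in a cube of $\mathcal D$. By (\ref{wiener}),
$$
Q\setminus G_Q\subset\{\Gamma\hat\mu>\tfrac1{10}\}\cup\bigcup_{R\in\mathcal D}R .
$$

To cover the first set, let $\zeta_0=\min(1,(20V-1)_+)$, where
$$
V(x)=\int\frac{\hat\mu(dy)}{\sqrt{L^{-2}(x_1-y_1)^2+|x'-y'|^2}}\ge\Gamma\hat\mu(x).
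$$
In the variables $(x_1/L,x')$, the function $V$ is the Newtonian potential of a
measure with mass $\gamma$. Hence (\ref{pot}) gives
$\int(L^2|\pa_1\zeta_0|^2+|\grad\zeta_0|^2)\le C_*L\gamma$. Moreover
$V(x)\le\int|x'-y'|^{-1}\hat\mu(dy)$, and this kernel is locally integrable in the
plane. So $\int_{3Q}V\le C_*\gamma$ and $|\{\zeta_0>0\}\cap3Q|\le C_*\delta$,
whatever the value of $L$.

Next we count the cubes of $\mathcal D$. Let $\mathcal H$ consist of the heavy
ones; they satisfy $\hat\mu(3R)>\delta\ell(R)/2$. For cubes of a given size, the
sets $3R$ overlap at most $27$ times. Thus $\mathcal H$ contains at most $54M^m$
cubes with side $M^{-m}$. Siblings have the same value of $h$, so that
(\ref{dead}) gives
\begin{equation}\label{area}
\sum_{R\in\mathcal D}\ell(R)^2\le C_*M^{1/2}\sum_{m\ge1}M^{-m}\le C_*M^{-1/2}.
\end{equation}

The sets $3R$, $R\in\mathcal H$, also have bounded overlap across sizes. Suppose
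that $3R_1,\dots,3R_J$ have a common point, with $R_j\in\mathcal H$ and
$\ell(R_1)>\dots>\ell(R_J)$. Let $P_j\subset Q$ be the ancestor of $R_J$ with side
$M\ell(R_j)$. Every point of $3R_j$ is within $4\ell(R_j)<\ell(P_j)$ of $R_J$ in
the maximum norm, so that $3R_j\subset3P_j$. Hence
$\kappa(P_j)\ge\kappa(R_j)/M>\delta h(Q)/(2M)$. On the other hand
$\sum_j\kappa(P_j)\le h(Q)-h(R_J)\le h(Q)/2$. Thus $J\le M/\delta$, and
\begin{equation}\label{length}
\sum_{R\in\mathcal D}\ell(R)\le C\sum_{R\in\mathcal H}\ell(R)
\le C\sum_{R\in\mathcal H}\hat\mu(3R)\le C\gamma .
\end{equation}

Fix a Lipschitz function $\phi$ with values in $[0,1]$, equal to $1$ on
$[-\frac12,\frac12]^3$ and supported in $[-1,1]^3$. For $R\in\mathcal D$ with
center $z$, let
$$
\zeta_R(x)=\phi\Big(\frac{x_1-z_1}{L\ell(R)},\frac{x'-z'}{\ell(R)}\Big).
$$
Then $\int(L^2|\pa_1\zeta_R|^2+|\grad\zeta_R|^2)\le C_*L\ell(R)$ and
$|\{\zeta_R>0\}\cap3Q|\le12\ell(R)^2$.

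Let $\zeta$ be the supremum of $\zeta_0$ and of all the $\zeta_R$. Its energy is
at most the sum of their energies, which is at most $CL\gamma$ by (\ref{length}).
By (\ref{area}), $|\{\zeta>0\}\cap3Q|\le C_*(\delta+M^{-1/2})$. We fix $\delta$ and
$M$ so that this is at most $\var_*$.
\end{proof}

\subsection{Oscillation of the pressure at one scale}

For an alive cube $Q$, let $G_Q^*=\{x\in Q\cap G:\ h(x)\ge h(Q)/4\}$, and define
$t(Q)\ge0$ by
\begin{equation}\label{t}
t(Q)^2=C_1L^2\Big(\frac1{|Q|}\int_Q|F|^{4/3}\Big)^{3/2}
+C_1\frac{\gamma(Q)}{|Q|}\Big(L\int_Q|F|^2+\frac1L\int_{G_Q^*}p^2\Big).
\end{equation}

\begin{lem}\label{L2}
There is an absolute constant $C_1$ such that the following holds for all integers
$L\ge1$. Let $D$ be either an alive cube $Q$, or the union of two adjacent alive
children of $Q$. Let $\ell$ be the side of the cube or cubes forming $D$. Then, for
some $c\in\R$,
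$$
|\{x\in D:\ |p(x)-c|>t(Q)\}|\le\ell^3/10 .
$$
\end{lem}

\begin{proof}
Rescale so that $\ell=1$. Let $G_D$ be the union of the sets $G_R$, and $\gamma_D$
the sum of the numbers $\gamma(R)$, over the cubes $R$ forming $D$. Then
\begin{equation}\label{parent}
G_D\subset G_Q^*,\qquad\gamma_D\le4M\gamma(Q).
\end{equation}
Fix $i$, and let $1-\chi_i$ be the maximum of the functions given by Lemma
\ref{L1} for these cubes. Both $\chi_i$ and $\grad\chi_i$ vanish a.e. on
$D\setminus G_D$. By (\ref{G}), $\chi_i=0$ a.e. in the intersection of $D$ with
$\{\Gamma\mu>\frac12\}$, which is an open neighborhood of $K$. We may therefore use
$\chi_i\varphi$ in (\ref{pF}), for $\varphi$ smooth and compactly supported inside
$D$. With $q=\chi_ip$ and $b=p\grad\chi_i-F\grad\chi_i$, this gives
\begin{equation}\label{q}
\int q\,\dv\varphi=\int\chi_iF:\grad\varphi-\int b\cdot\varphi .
\end{equation}
By density, (\ref{q}) holds for $\varphi\in W_0^{1,4}(D)^3$. Lemma \ref{L1} yields
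\begin{equation}\label{b}
\|b_i\|_{L^1(D)}+\frac1L\|b\|_{L^1(D)}\le C\gamma_D^{1/2}
\big(L^{1/2}\|F\|_{L^2(D)}+L^{-1/2}\|p\|_{L^2(G_D)}\big).
\end{equation}

Divide $D$ into cubes $T$ with side $r=1/L$. Let $\phi_T$ be translates of one
smooth probability density, compactly supported inside $T$, with
$|\phi_T|+r|\grad\phi_T|\le Cr^{-3}$. Set $q_T=\int q\,\phi_T$. Let $|\psi|\le1$ on
$T$. By Bogovskii's theorem \cite[Thm. III.3.1]{Ga} and Morrey's inequality,
$\psi-\phi_T\int_T\psi=\dv\varphi$ for some $\varphi\in W_0^{1,4}(T)^3$ with
$\|\grad\varphi\|_4\le C|T|^{1/4}$ and $\|\varphi\|_\infty\le Cr$. We insert
$\varphi$ in (\ref{q}), take the supremum over $\psi$ and sum over $T$:
\begin{equation}\label{small}
\sum_T\|q-q_T\|_{L^1(T)}\le C\|F\|_{L^{4/3}(D)}+Cr\|b\|_{L^1(D)} .
\end{equation}

Now let $T$ and $T'$ belong to the same row $\Sigma$ of cubes parallel to $e_i$.
The field $\varphi=e_i\int_{-\infty}^{x_i}(\phi_T-\phi_{T'})$ is supported in
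$\Sigma$, with $|\varphi|\le Cr^{-2}$ and $|\grad\varphi|\le Cr^{-3}$. Only the
component $b_i$ enters (\ref{q}), and
$$
r^2|q_T-q_{T'}|\le Cr^{-1}\|F\|_{L^1(\Sigma)}+C\|b_i\|_{L^1(\Sigma)} .
$$
Choose one cube $T$ in each row, and let $\bar q_i=q_T$ on that row. The function
$\bar q_i$ does not depend on $x_i$. Summing over the rows, and using (\ref{b}) and
(\ref{small}), we get $\|\chi_ip-\bar q_i\|_{L^1(D)}\le\alpha$, where
$$
\alpha=CL\|F\|_{L^{4/3}(D)}+C\gamma_D^{1/2}
\big(L^{1/2}\|F\|_{L^2(D)}+L^{-1/2}\|p\|_{L^2(G_D)}\big).
$$

Let $Z\subset D$ be the union, for $i=1,2,3$, of the sets $\{\chi_i<1\}$ and
$\{|\chi_ip-\bar q_i|>\alpha/\var_*\}$. Then $|Z|\le9\var_*$, and
$|p-\bar q_i|\le\alpha/\var_*$ outside $Z$ for each $i$. Take $x$ and $y$
independent and uniformly distributed in the box $D$. Each of the points
$$
x,\qquad(y_1,x_2,x_3),\qquad(y_1,y_2,x_3),\qquad y
$$
is uniformly distributed in $D$. If none of them lies in $Z$, then
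$|p(x)-p(y)|\le6\alpha/\var_*$. By Fubini's theorem, there is $y$ such that
$$
|\{x\in D:\ |p(x)-p(y)|>6\alpha/\var_*\}|\le4|Z|\le\tfrac1{10}.
$$
By (\ref{parent}), $6\alpha/\var_*\le t(Q)$ if $C_1$ is large enough.
\end{proof}

\subsection{Summing over the scales}

Choose a median $m(Q)$ of $p$ on each cube $Q$. Subtracting a constant from $p$
preserves (\ref{pF}), so we assume that $m(Q_0)=0$. If $|p-c|\le t$ on more than
half of a cube, its median is within $t$ of $c$. For an alive cube $Q$, Lemma
\ref{L2} therefore gives
\begin{equation}\label{osc}
|\{x\in Q:\ |p-m(Q)|>2t(Q)\}|\le|Q|/10,
\end{equation}
and $|m(R)-m(R')|\le2t(Q)$ for adjacent alive children $R,R'$. The alive children
fill more than half of $Q$. Hence the set in (\ref{osc}) occupies less than half
of one of them, whose median is then within $2t(Q)$ of $m(Q)$. As the alive children
form a connected family,
\begin{equation}\label{jump}
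|m(R)-m(Q)|\le2M^3t(Q)\quad\hbox{for every alive child $R$ of }Q .
\end{equation}

We now argue as in \cite{Le}. The successors of an alive cube $S$ are the maximal
alive cubes $R\subset S$ with $|m(R)-m(S)|>2t(S)$. On at least half of such a cube,
$|p-m(S)|>2t(S)$. By (\ref{osc}), the successors of $S$ have total measure at most
$|S|/5$. Denoting by $\hat R$ the parent of $R$, maximality and (\ref{jump}) give
$$
|m(R)-m(S)|\le2t(S)+2M^3t(\hat R).
$$
Let $\mathcal S$ consist of $Q_0$, its successors, their successors, and so on. For
$S\in\mathcal S$, let $S^\circ$ be $S$ minus its successors. The sets $S^\circ$ are
disjoint, and $|S^\circ|\ge\frac45|S|$.

Almost every $x\in G$ lies in finitely many cubes of $\mathcal S$ and is a Lebesgue
point of $p$, so that $m(Q)\to p(x)$ as $Q$ shrinks to $x$. If $S$ is the smallest
cube of $\mathcal S$ containing $x$, then $|p(x)-m(S)|\le2t(S)$. Since
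$h(x)\le h(Q)$ whenever $x\in Q$, a telescoping sum gives
$$
h^{1/2}|p|\le C\sum_{S\in\mathcal S}a_S{\bf 1}_S\quad\hbox{a.e. on }G,\qquad
a_S^2=h(S)t(S)^2+h(\hat S)t(\hat S)^2,
$$
the last term being omitted for $S=Q_0$. Let $\mathcal M$ be the maximal operator
over cubes. For $\phi\ge0$,
$$
\sum_Sa_S\int_S\phi\le\tfrac54\sum_Sa_S\int_{S^\circ}\mathcal M\phi
\le C\Big(\sum_Sa_S^2|S|\Big)^{1/2}\|\phi\|_2 .
$$
By duality, $\int_Gh\,p^2\le C\sum_Sa_S^2|S|$.

We insert (\ref{t}) in this sum. Since $h\le1$, the first term of (\ref{t})
contributes at most
$$
CL^2\sum_S\int_{S^\circ}\big(\mathcal M(|F|^{4/3}{\bf 1}_{Q_0})\big)^{3/2}
\le CL^2\int_{Q_0}|F|^2 .
$$
Since $h(Q)\gamma(Q)=\kappa(Q)$, the second term contributes at most
$$
C\sum_{Q\ {\rm alive}}\kappa(Q)\Big(L\int_Q|F|^2+\frac1L\int_{G_Q^*}p^2\Big).
$$
The sum of $\kappa(Q)$ over the alive cubes containing a given point is at most $1$.
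If $x\in G$ and $P$ is the largest cube with $x\in G_P^*$, then
$$
\sum_{Q:\ x\in G_Q^*}\kappa(Q)\le h(P)-h(x)\le3h(x).
$$
This proves (\ref{goal}). The integral $\int_Gh\,p^2$ is finite, so that a large
absolute value of $L$ gives $\int_Gh\,p^2\le C\int_{Q_0}|F|^2$. Together with
(\ref{G}), this proves Theorem \ref{T4}. \qed

\section{Passing to the limit}\label{limit}

We now prove Proposition \ref{P1}, and then Theorems \ref{T1} and \ref{T2}.
Throughout, $n$ is large.

\subsection{Selecting the good balls}

Let $\beta_n$ be the supremum of $|\int\phi\,d(\rho_n-\rho)|$ over functions with
$\|\phi\|_\infty+{\rm Lip}\,\phi\le1$. By (H1), $\beta_n\to0$. Choose $s_n$ such that
\begin{equation}\label{sn}
s_n\to0,\qquad\beta_n/s_n^2\to0,\qquad\max_kr_k/s_n\to0 .
\end{equation}
Test $\rho_n-\rho$ with $1/\max(|x-y|,s_n)$, cut off between $|x-y|=s$ and $2s$.
For $x\in\R^3$ and $s_n\le s\le1$, this gives
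\begin{equation}\label{meso}
\sum_{|x_l-x|\le s}\frac{r_l}{\max(|x-x_l|,s_n)}\le\omega(2s)+C\beta_n/s_n^2 .
\end{equation}

Since $P_k(s)$ is nondecreasing in $s$, (H2) implies that
$$
\theta_n:=\Big(\frac1n+\sum_kr_k\min(1,P_k(s_n))\Big)^{1/2}\to0 .
$$
The good balls are those with index in $I_n=\{k:\ P_k(s_n)\le\theta_n\}$. By
Markov's inequality and (\ref{meso}),
\begin{equation}\label{good}
\sum_{k\notin I_n}r_k\le\theta_n,\qquad
\limsup_n\max_{k\in I_n}P_k(s)\le\omega(2s)\quad(0<s\le1).
\end{equation}
The balls $4B_k$, $k\in I_n$, are disjoint. Otherwise we would have
$|x_k-x_l|\le4(r_k+r_l)<s_n$ for some $k\ne l$ in $I_n$ with $r_k\le r_l$, and then
$P_k(s_n)\ge\frac1{10}$.

Given $x$, let $k\in I_n$ minimize $|x-x_k|+r_k$. Then $d_{kl}\le2(|x-x_l|+r_l)$
for all $l\in I_n$, so that
\begin{equation}\label{sup}
\sum_{l\in I_n}\frac{r_l}{|x-x_l|+r_l}\le1+2P_k(1)+2\|\rho_n\|\le C_2,
\end{equation}
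with $C_2$ independent of $x$ and $n$.

\subsection{Defining the corrector}

Fix $w$ and $\sigma$, and set $\lambda=1+2\sigma$. Let
$$
{\mathsf S}(x)=\frac1{8\pi}\Big(\frac{I}{|x|}+\frac{x\otimes x}{|x|^3}\Big)
$$
be the fundamental solution of the Stokes system, and let $\mathfrak m_k$ be the
uniform probability measure on the sphere $\pa(\lambda B_k)$. Stokes' solution for
a translating sphere is expressed by the identity
\begin{equation}\label{law}
{\mathsf S}*(6\pi\lambda r_k\,a\,\mathfrak m_k)=a\quad\hbox{on }\lambda B_k,
\qquad a\in\R^3 .
\end{equation}
Adapting \cite{GV}, we define
$$
f_n=6\pi\lambda\Big(w\rho-\sum_{k\in I_n}r_kw(x_k)\,\mathfrak m_k\Big),\qquad
X_n=w+{\mathsf S}*f_n .
$$
Thus $\dv X_n=0$ and $-\Delta X_n+\grad\Pi_n=f_n-\Delta w$ in $\R^3$, for some
pressure $\Pi_n$.

The measures $f_n$ are supported within $o(1)$ of the support of $w$, and they tend
weakly to $0$ by (H1) and (\ref{good}). By (H1) and (\ref{sup}), the measures $|f_n|$
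have uniformly bounded masses and potentials, hence bounded Coulomb energies. It
follows that
\begin{equation}\label{X}
\|X_n\|_\infty+\|\grad X_n\|_2+\|\Pi_n\|_2\le C,\qquad
X_n\deb w\ \hbox{ in }H^1_{loc}(\R^3)^3 .
\end{equation}
Each $X_n$ is continuous, because $\omega(s)\to0$. We claim that
\begin{equation}\label{eta}
\eta_n:=\max_{k\in I_n}\ \sup_{\lambda B_k}|X_n|\to0 .
\end{equation}
Indeed, for $x\in\lambda B_k$, (\ref{law}) gives
$$
X_n(x)=w(x)-w(x_k)+{\mathsf S}*\big(f_n+6\pi\lambda r_kw(x_k)\mathfrak m_k\big)(x).
$$
The difference $w(x)-w(x_k)$ tends to $0$ uniformly. Split $\mathsf S$ by a smooth
cut-off into a part supported in $\{|x|<s/2\}$ and a smooth part. For fixed $s$, the
contribution of the smooth part tends to $0$ uniformly in $x$ and $k$, by weak
convergence and equicontinuity. If $l\in I_n\setminus\{k\}$ and $y\in\lambda B_l$,
then $|x-y|\ge\frac12|x_k-x_l|\ge\frac25d_{kl}$. So the singular part contributes at
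most $C\omega(s)+CP_k(s)$. We obtain (\ref{eta}) from (\ref{good}), by letting
$n\to\infty$ and then $s\to0$.

\subsection{Truncating the corrector}

We shall cut $X_n$ off near all the balls. This creates a divergence very close to
the good balls, where Proposition \ref{P2} does not apply directly. We therefore
prepare a change of variables which shrinks these balls.

Let $\tau=c_0/(4C_2)$. Fix a smooth radial diffeomorphism $\phi$ of $\R^3$ with
$\phi(y)=\tau y$ for $|y|\le1$ and $\phi(y)=y$ for $|y|\ge1+\sigma$. Set
$$
\Phi_n(x)=x_k+r_k\,\phi\Big(\frac{x-x_k}{r_k}\Big)\quad\hbox{on }(1+\sigma)B_k,\ k\in I_n,
$$
and $\Phi_n(x)=x$ elsewhere. The maps $\Phi_n$ and $\Phi_n^{-1}$ have Lipschitz
constants at most $C_\sigma$, independently of $n$. Define
$$
\mu_n'=\sum_{l\notin I_n}r_l\big(\delta_{x_l}+C_\sigma\delta_{\Phi_n(x_l)}\big),\qquad
\mu_n=\mu_n'+\tau\sum_{k\in I_n}r_k\delta_{x_k},
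$$
and $\chi_n=(1-2\Gamma\mu_n'/c_0)_+$. The function $\chi_n$ is continuous and
vanishes on the balls that are not good. Since $\|\mu_n'\|\to0$, (\ref{pot}) shows
that $\|\grad\chi_n\|_2\to0$. By construction $\Gamma\mu_n\ge1$ on $\Phi_n(K_n)$.
Outside the good balls, (\ref{sup}) gives
$\Gamma(\mu_n-\mu_n')\le2\tau C_2=c_0/2$. Hence, using (\ref{pot}) again,
\begin{equation}\label{E}
E_n:=\{\Gamma\mu_n\ge c_0\}\subset\{\chi_n=0\}\cup\bigcup_{k\in I_n}B_k,\qquad
|E_n|\to0 .
\end{equation}

For $k\in I_n$, let $\varphi_k$ be a cut-off equal to $1$ on $(1+\sigma)B_k$ and
supported in $\lambda B_k$, with $|\grad\varphi_k|\le C/(\sigma r_k)$. Let
$\psi\in C_c^\infty(\Om)$ equal $1$ near the support of $w$. Set
$$
\zeta_n=1-\chi_n\Big(1-\sum_{k\in I_n}\varphi_k\Big),\qquad
\tilde X_n=\psi\,(1-\zeta_n)X_n .
$$
The field $\tilde X_n$ vanishes on $K_n$, on $E_n$, and on $(1+\sigma)B_k$ for
$k\in I_n$. Let us show that
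\begin{equation}\label{close}
\|\grad(X_n-\tilde X_n)\|_{L^2(\R^3)}\to0 .
\end{equation}
One has $X_n-\tilde X_n=(1-\psi)\,{\mathsf S}*f_n+\psi\zeta_nX_n$. On the support of
$1-\psi$, the field ${\mathsf S}*f_n$ and its gradient tend to $0$ pointwise, and are
bounded by $C(1+|x|)^{-1}$ and $C(1+|x|)^{-2}$ respectively. Dominated convergence
disposes of the first term. For the second, we test the equation for $X_n$ with
$\zeta_n^2X_n$:
$$
\|\grad(\zeta_nX_n)\|_2^2=\int|X_n|^2|\grad\zeta_n|^2
+2\int\Pi_n\zeta_nX_n\cdot\grad\zeta_n+\langle f_n-\Delta w,\zeta_n^2X_n\rangle .
$$
By (\ref{X}) and (\ref{eta}),
$$
\int|X_n|^2|\grad\zeta_n|^2\le C\|\grad\chi_n\|_2^2+C\sigma^{-2}\eta_n^2\sum_kr_k\to0,
$$
so that the first two integrals tend to $0$. Next,
$\zeta_n^2|X_n|\le C\,\Gamma\mu_n'+\eta_n$. The measure
$\xi_n=|f_n|+|\Delta w|\,dx$ has bounded mass and potential, so that the last term
is at most
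$$
C\int\Gamma\xi_n\,d\mu_n'+\eta_n\|\xi_n\|\le C\|\mu_n'\|+C\eta_n\to0 .
$$
Thus $\grad(\zeta_nX_n)\to0$ in $L^2$, and $\zeta_nX_n\to0$ in $L^6$ by Sobolev's
inequality. This proves (\ref{close}).

\subsection{Restoring incompressibility}

The function $q_n=\dv\tilde X_n$ has mean zero, and it tends to $0$ in $L^2$ by
(\ref{close}). It vanishes a.e. on $E_n$ and on the balls $(1+\sigma)B_k$,
$k\in I_n$. Fix a connected finite union of open cubes $\Om'\Subset\Om$ containing
the support of $\psi$. By (\ref{E}), Proposition \ref{P2} applies to $\Phi_n(K_n)$
and $\mu_n$. It gives
$$
\tilde z_n\in H^1_0(\Om'\setminus\Phi_n(K_n))^3,\qquad\dv\tilde z_n=q_n,\qquad
\|\grad\tilde z_n\|_2\to0 .
$$
We return to the original variables by Piola's transformation,
$$
z_n=(\det D\Phi_n)(D\Phi_n)^{-1}\,\tilde z_n\circ\Phi_n .
$$
This field vanishes on $K_n$. It has compact support in $\Om$, since $\Phi_n$ moves
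points by $o(1)$. Moreover $\dv z_n=(\det D\Phi_n)\,q_n\circ\Phi_n=q_n$, because
$\Phi_n$ preserves each good ball $(1+\sigma)B_k$, where $q_n=0$, and is the identity
elsewhere. Finally, with a constant depending on $\sigma$,
$$
\|\grad z_n\|_2^2\le C\|\grad\tilde z_n\|_2^2
+C\sum_{k\in I_n}r_k^{-2}\int_{2B_k}|\tilde z_n|^2 .
$$
The measure $\sum_{k\in I_n}r_k^{-2}{\bf 1}_{2B_k}dx$ has bounded potential by
(\ref{sup}). Hence $\|\grad z_n\|_2\to0$ by (\ref{trace}). We conclude that
$$
W_n:=\tilde X_n-z_n\in\V_n,\qquad\|\grad(W_n-X_n)\|_2\to0,\qquad W_n\deb w .
$$

\subsection{Limit of $\int\grad u_n:\grad W_n$}

Let $u_n\in\A_n$ with $u_n\deb U$. We may replace $W_n$ with $X_n$, at the cost of
an error $o(1)$. Since $u_n$ is solenoidal,
$$
\begin{aligned}
\int\grad u_n:\grad X_n&=\int\grad u_n:\grad w+6\pi\lambda\int w\cdot u_n\,d\rho\\
&\quad-6\pi\lambda\sum_{k\in I_n}r_kw(x_k)\cdot\int u_n\,d\mathfrak m_k .
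\end{aligned}
$$
The first two terms converge to the same expressions with $U$ in place of $u_n$, by
(\ref{trace}). If $w(x_k)\ne0$, then $2B_k\subset\Om$. Integrating along rays from
$\pa B_k$, where $u_n=v_k$, we find
$$
\Big|\int u_n\,d\mathfrak m_k-v_k\Big|^2
\le\frac1{4\pi}\Big(\frac1{r_k}-\frac1{\lambda r_k}\Big)\int_{2B_k}|\grad u_n|^2
\le\frac{\sigma}{r_k}\int_{2B_k}|\grad u_n|^2 .
$$
By the Cauchy-Schwarz inequality, replacing $\int u_n\,d\mathfrak m_k$ with $v_k$
changes the sum by at most $C\sqrt\sigma$. Also
$\sum_{k\notin I_n}r_k|v_k|\le C\theta_n^{1/2}$, so that
$\sum_{k\in I_n}r_kw(x_k)\cdot v_k\to\int w\cdot dj$. As $\lambda-1=2\sigma$,
Proposition \ref{P1} follows. \qed

\subsection{The limit equation}

\subsubsection{The Stokes case}
By section \ref{bounds}, $u_n$ is bounded in $\V$. Let $U$ be a weak limit point. We
test (\ref{stokes}) with $W_n$, let $n\to\infty$, and then let $\sigma\to0$.
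Proposition \ref{P1} gives
$$
\int\grad U:\grad w+6\pi\int w\cdot(U\,d\rho-dj)=\langle g,w\rangle
$$
for all solenoidal $w\in C_c^\infty(\Om)^3$. By density and (\ref{trace}), this holds
for all $w\in\V$. Thus $U$ is the solution of (\ref{brink}), and the whole sequence
converges. Rellich's theorem gives the strong convergence, and Theorem \ref{T1} is
proved.

\subsubsection{The Navier-Stokes case}
Existence and boundedness were obtained in section \ref{bounds}. If $u_n\deb U$ along
a subsequence, then $u_n\to U$ in $L^4$, so that
$$
\int u_n\otimes u_n:\grad W_n\to\int U\otimes U:\grad w .
$$
The other terms of (\ref{ns}) are treated as above. This proves Theorem \ref{T2}.

\section{Appendix}

\subsection{Proof of Corollary \ref{C1}}

We use the spatial ergodic theorem \cite[\S12.2]{DV} in the following form. If $\xi$
is a stationary ergodic random measure on $\R^3$ with finite intensity $\bar\xi$, then
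almost surely $\var^3\xi(\cdot/\var)\to\bar\xi\,dx$ vaguely as $\var\to0$. Applied to
$\sum_z\varrho_z\delta_z$, it gives (H1). Assumption (H3) is trivial.

By the same theorem and local finiteness, almost surely
$$
a_z=\sup_{R>0}R^{-3}\sum_{0<|z'-z|<R}\varrho_{z'}<\infty
$$
for every point $z$. For the ball centered at $x_k=\var z$, the other balls centered
within distance $t$ have total radius at most $a_zt^3$. Hence $P_k(s)\le Ca_zs^2$ for
all $\var$. Now apply the ergodic theorem to the random measures
$\sum_z\varrho_z\min(1,Ca_zs^2)\delta_z$, for rational $s$. Almost surely,
$$
\limsup_{\var\to0}\sum_kr_k\min(1,P_k(s))
\le|\Om|\ {\mathbb E}\sum_{z\in[0,1)^3}\varrho_z\min(1,Ca_zs^2).
$$
The right-hand side tends to $0$ with $s$, by dominated convergence. This is (H2). \qed

\subsection{Proof of Theorem \ref{T3}}

Sufficiency is Theorem \ref{T1}. Assume now that the convergence holds for all $g$.
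Then (H3) holds with $A_n=u_n$. Subtracting the solution with $g=0$, we may assume
that all $v_k=0$ and $j=0$. If (H2) failed, there would be a subsequence and numbers
$s_n$ satisfying (\ref{sn}) for which $\sum_kr_k\min(1,P_k(s_n))$ stays away from $0$.
Since $\rho(\pa\Om)=0$, it is therefore enough to prove that
\begin{equation}\label{local}
\sum_{x_k\in D}r_k\min(1,P_k(s_n))\to0
\end{equation}
for each ball $D\Subset\Om$, whenever (\ref{sn}) holds. Note that (\ref{meso}), which
does not use (H2), gives
\begin{equation}\label{ring}
\sup_x\ \rho_n(B(x,4s_n))/s_n\to0 .
\end{equation}

\smallskip\noindent
\emph{An energy inequality.} Fix a unit vector $e$ and a solenoidal
$w\in C_c^\infty(\Om)^3$ equal to $e$ near $\bar D$. Take $g=-\Delta w+6\pi\rho w$, so
that $U=w$, and let $J(z)=\frac12\|\grad z\|_2^2-\langle g,z\rangle$. By assumption,
\begin{equation}\label{minJ}
\min_{\V_n}J=-\tfrac12\langle g,u_n\rangle\to-\tfrac12\langle g,w\rangle
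=J(w)+3\pi\int|w|^2d\rho .
\end{equation}
Let $z_n$ be smooth solenoidal fields, supported in a fixed compact subset of $\Om$,
bounded in $H^1\cap L^\infty$, and such that
\begin{equation}\label{slow}
\max_k\ r_k\sup_{RB_k}|\grad z_n|\to0\quad\hbox{for each fixed }R .
\end{equation}
We claim that
\begin{equation}\label{upper}
\min_{\V_n}J\le J(z_n)+3\pi\sum_kr_k|z_n(x_k)|^2+o(1).
\end{equation}
Let $\eta>0$. Truncating Stokes' solution, we find $R\ge2$ and, for each $a\in\R^3$, a
solenoidal field $\phi_a\in H^1_0(B(0,R))^3$ equal to $a$ on the unit ball, with
$\|\grad\phi_a\|_2^2\le(6\pi+\eta)|a|^2$. For each $k$, subtract from $z_n$ the field
$\phi_{z_n(x_k)}((x-x_k)/r_k)$. Subtract also a solenoidal extension of
$(z_n-z_n(x_k))|_{B_k}$ supported in $2B_k$. By (\ref{slow}) and scaling, this extension
can be chosen with energy $o(r_k)$, and $\int_{RB_k}|\grad z_n|^2=o(r_k)$, uniformly in
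$k$. No correction is made for balls that miss the support of $z_n$. The balls $RB_k$
are disjoint by (\ref{dilute}), so that the resulting field lies in $\V_n$. The total
correction is bounded in $H^1$ and its support has vanishing measure, so that it tends
weakly to $0$. Expanding $J$ and letting $\eta\to0$ gives (\ref{upper}).

Suppose that $y_n$ has the properties required of $z_n$, and that $y_n\deb0$. Take
$z_n=w-ty_n$ with $t>0$. Comparing (\ref{minJ}) and (\ref{upper}) gives
$6\pi t\sum_kr_kw(x_k)\cdot y_n(x_k)\le Ct^2+o(1)$. Hence
\begin{equation}\label{first}
\limsup_n\sum_kr_kw(x_k)\cdot y_n(x_k)\le0 .
\end{equation}

\smallskip\noindent
\emph{Choice of $y_n$.} For weights $0\le c_k\le r_k{\bf 1}_D(x_k)$, set
$$
T_k=\sum_{l\ne k,\ |x_l-x_k|<s_n}\frac{c_l}{d_{kl}} .
$$
Choose the weights which minimize $\frac12\sum_kc_kT_k-\sum_kc_k$. Then $T_k\le1$ if
$c_k>0$, while $T_k\ge1$ if $x_k\in D$ and $c_k<r_k$. By the symmetry of $d_{kl}$,
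\begin{equation}\label{kkt}
\sum_{x_k\in D}r_k\min(1,P_k(s_n))\le\sum_kr_kT_k+\sum_kc_kP_k(s_n)=2\sum_kr_kT_k .
\end{equation}
Moreover
\begin{equation}\label{cb}
\max_{k:\,c_k>0}\ \sum_{l\ne k,\ |x_l-x_k|<4s_n}\frac{c_l}{d_{kl}}\le C,\qquad
\sup_x\sum_{|x-x_l|<2s_n}\frac{c_l}{|x-x_l|+r_l}\le C .
\end{equation}
The first bound follows from $T_k\le1$ and (\ref{ring}). The second follows from the
first as in (\ref{sup}), by minimizing $|x-x_k|+r_k$ over the nonzero terms.

Let $\Lambda_n'=\min(\Lambda_n,s_n/\max_kr_k)\to\infty$ and $b_l=\Lambda_n'r_l$, so that
$b_l\le s_n$ and $|x_k-x_l|\ge b_k+b_l$ for $k\ne l$. Let $\vartheta$ be smooth, equal to
$1$ on $[0,1]$ and supported in $[0,2)$. Define
$$
y_n(x)=\sum_lc_lH_l(x-x_l),\qquad
H_l(x)=\curl\Big(\vartheta\Big(\frac{|x|}{s_n}\Big)
\frac{e\times x}{\sqrt{|x|^2+b_l^2}}\Big).
$$
One has $|H_l|\le C(|x|+b_l)^{-1}$ and $|\grad H_l|\le C(|x|+b_l)^{-2}$. For a function
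$f$ of $r=|x|$,
$$
e\cdot\curl(f\,e\times x)=2f+rf'\,\big(1-(e\cdot x)^2/r^2\big),
$$
so that $e\cdot H_l(x)\ge(|x|^2+b_l^2)^{-1/2}$ for $|x|<s_n$.

By (\ref{cb}), $y_n$ is bounded in $L^\infty$. It is also bounded in $H^1$. Indeed,
$\int|\grad H_l(x-x_l)||\grad H_k(x-x_k)|\,dx$ is at most $C/b_k$ if $l=k$, at most
$C/d_{kl}$ if $l\ne k$, and zero if $|x_k-x_l|\ge4s_n$. Since $\|y_n\|_1\le Cs_n^2$, we
have $y_n\deb0$. For $x\in RB_k$ and $n$ large, $|x-x_l|+b_l\ge b_k/2$ for all $l$. Hence
$r_k|\grad y_n(x)|\le C/\Lambda_n'$ by (\ref{cb}), which is (\ref{slow}). Thus
(\ref{first}) applies.

Finally, $w=e$ on the support of $y_n$ for $n$ large. The lower bound on $e\cdot H_l$ and
(\ref{ring}) give $w(x_k)\cdot y_n(x_k)\ge\frac12T_k-o(1)$, uniformly in $k$. By
(\ref{first}), $\sum_kr_kT_k\to0$, and (\ref{kkt}) yields (\ref{local}). \qed

\end{document}
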